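\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\bX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\clip}{clip}
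\DeclareMathOperator{\Lap}{Lap}

\title{Tight Bounds and Efficient Algorithms for\\ Private High-Dimensional Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a universal constant, how many samples are needed to test the mean of a $d$-dimensional Gaussian with known covariance under $(\eps,0)$-differential privacy. For distance $\alpha$ and constant error probability, the answer is
\[\Theta\left(\frac{d^{1/2}}{\alpha^2}+\frac{d^{1/3}}{\alpha^{4/3}\eps^{2/3}}+\frac1{\alpha\eps}\right).\]
We also find the optimal dependence on the error probability. We then give a \emph{polynomial-time} algorithm that uses
\[O\left(\frac{d^{1/2}}{\alpha^2}+\frac{d^{1/3}\log^{1/3}(1/\alpha)}{\alpha^{4/3}\eps^{2/3}}+\frac{\log^{1/2}(1/\alpha)}{\alpha\eps}\right)\]
samples. Both logarithms disappear when the optimal sample size is $O(d)$. Under a hardness assumption for Gaussian single-index models, neither can be improved in general.

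Narayanan \cite{Nar22} obtained the first bound up to polylogarithmic factors with an inefficient algorithm, and gave an efficient algorithm that can need $d^{1/4}$ times as many samples. Our results remove this polynomial gap, both for Gaussians and for balanced product distributions over $\{-1,1\}^d$.
\end{abstract}

\section{Introduction}

A basic question about a high-dimensional population is whether its mean equals a prescribed value. For Gaussian data in $\BR^d$, a discrepancy of size $\alpha$ can be detected with about $\sqrt d/\alpha^2$ samples, far fewer than are needed to estimate the mean. The classical test measures the length of the empirical mean. One record can change its verdict, which is a concern when the records describe people. Differential privacy \cite{DMNS06} addresses this concern by limiting the effect of any one record on the distribution of the output.

Canonne, Kamath, McMillan, Ullman and Zakynthinou \cite{CKMUZ20} showed that private tests can often match the non-private sample size. Narayanan \cite{Nar22} then found the private sample complexity up to polylogarithmic factors. The test that achieves it relies on a Lipschitz extension which is not known to be computable in polynomial time, and the efficient test of \cite{Nar22} is polynomially worse. This leaves two questions.
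\begin{enumerate}
\item Exactly how many samples does private mean testing require?
\item How many does it require if the test must run in polynomial time?
\end{enumerate}
We answer the first question up to a universal constant. For the second, we show that efficiency costs at most a factor of $O(\sqrt{\log(1/\alpha)})$, and we give evidence that this cost is real.

\subsection{Private Hypothesis Testing}

A dataset consists of $N$ records $X_1,\dots,X_N\in\BR^d$. Two datasets are \emph{neighbors} if they agree in all but at most one position.

\begin{definition}[Differential Privacy \cite{DMNS06}]
A randomized algorithm $\cA$ with output in $\{0,1\}$ is \emph{$(\eps,0)$-differentially private}, or \emph{$\eps$-DP}, if $\BP[\cA(\bX)=b]\le e^\eps\,\BP[\cA(\bX')=b]$ for all neighbors $\bX,\bX'$ and both values of $b$.
\end{definition}

Fix a known vector $\mu^*$ and a known positive definite matrix $\Sigma$. The records are drawn independently from $\cN(\mu,\Sigma)$, and we measure the distance from $\mu$ to $\mu^*$ by $\|\Sigma^{-1/2}(\mu-\mu^*)\|$.

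\begin{definition}
An \emph{$(\alpha,\eps,\beta)$-tester} is an $\eps$-DP algorithm that, with probability at least $1-\beta$, outputs $0$ if $\mu=\mu^*$ and outputs $1$ if the distance is at least $\alpha$. It is \emph{tolerant} if the first guarantee holds whenever the distance is at most $\alpha/2$.
\end{definition}

Privacy is required on all inputs, Gaussian or not. Throughout, $0<\alpha\le1/2$, $\eps>0$ and $0<\beta\le1/3$.

\subsection{Our Results}

\paragraph{Identity testing of Gaussians with known covariance:}
Write $L=\log(1/\beta)$ and
\[N^*=N^*(d,\alpha,\eps,\beta)=\frac{\sqrt{dL}+L}{\alpha^2}+\frac{d^{1/3}L^{2/3}}{\alpha^{4/3}\eps^{2/3}}+\frac{L}{\alpha\eps}.\]
Our first two theorems show that this is the sample complexity for all values of the four parameters.

\begin{theorem}[Inefficient Upper Bound]\label{thm:upper}
There is a tolerant $(\alpha,\eps,\beta)$-tester that uses $O(N^*)$ samples.
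\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
Every $(\alpha,\eps,\beta)$-tester uses $\Omega(N^*)$ samples.
\end{theorem}

For $\beta=1/3$, the lower bound is due to \cite{Nar22}, where the upper bound is $\tilde O(N^*)$. Theorem \ref{thm:upper} removes all of the logarithmic factors. Its dependence on $\beta$ is also better than the factor of $L$ that repetition would give. Next, we show that almost the same bound can be reached efficiently.

\begin{theorem}[Efficient Upper Bound]\label{thm:fast}
Let $\Lambda=\log\left(2+\min\{1/\alpha,\,N^*/d\}\right)$. There is a polynomial-time tolerant $(\alpha,\eps,\beta)$-tester that uses
\[O\left(\frac{\sqrt{dL}+L}{\alpha^2}+\frac{d^{1/3}L^{2/3}\Lambda^{1/3}}{\alpha^{4/3}\eps^{2/3}}+\frac{L\Lambda^{1/2}}{\alpha\eps}\right)\]
samples. In particular, it uses $O(N^*)$ samples if $N^*=O(d)$ or $\alpha=\Omega(1)$.
\end{theorem}

The best efficient bound we know of in earlier work is $\tilde O\big(\frac{d^{1/2}}{\alpha^2}+\frac{d^{1/4}}{\alpha\eps}\big)$, for $\beta=1/3$ \cite{Nar22}. For example, when $\alpha$ is constant and $\eps=1/d$, Theorem \ref{thm:fast} lowers the sample size from $\tilde O(d^{5/4})$ to the optimal $O(d)$.

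One might hope to remove $\Lambda$ altogether. We show that this would give an efficient algorithm for a problem that is believed to be hard: detecting a hidden direction in a Gaussian single-index model whose low moments are all Gaussian. Assumption \ref{ass:hard} states this precisely.

\begin{theorem}[Computational Lower Bound]\label{thm:hard}
Suppose Assumption \ref{ass:hard} holds. For every $a\ge1$ there are $\gamma,c>0$ with the following property. Let $\alpha,\eps\in[d^{-a},1/2]$ be functions of $d$ with $\eps\le\alpha^{1-\gamma}/d$. Then every polynomial-time $(\alpha,\eps,1/3)$-tester uses, for all large $d$, at least
\[c\left(\frac{d^{1/2}}{\alpha^2}+\frac{d^{1/3}\log^{1/3}(1/\alpha)}{\alpha^{4/3}\eps^{2/3}}+\frac{\log^{1/2}(1/\alpha)}{\alpha\eps}\right)\]
samples.
\end{theorem}

This matches Theorem \ref{thm:fast} up to a constant. The range includes all $\eps\le\alpha/d$, where the third term of $N^*$ dominates, and an adjacent strip where the second term dominates. Hence both logarithmic exponents are best possible under the assumption. One case remains open. If $\eps>\alpha^{1-\gamma}/d$ and $N^*\gg d$, our efficient bound may exceed $N^*$ by a factor of $O(\Lambda^{1/3})$, and we do not know whether it must.

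\paragraph{Generalizations:}
The polynomial gap in \cite{Nar22} also appears for product distributions. Let $\cP(\mu)$ be the product distribution over $\{-1,1\}^d$ with mean $\mu$.

\begin{theorem}[Product Distributions]\label{thm:prod}
Fix $\mu^*\in[-1/2,1/2]^d$ and $\beta=1/3$. With $\tilde O(N^*)$ samples, a polynomial-time $\eps$-DP algorithm can distinguish $\cP(\mu^*)$ from all product distributions at total variation distance at least $\alpha$ from it, with error probability at most $\beta$.
\end{theorem}

This matches the lower bound of \cite{Nar22} up to logarithmic factors. Our statistics also withstand an adversary who inspects the sample and then replaces part of it.

\begin{theorem}[Robust Testing]\label{thm:robust}
There is a universal constant $c>0$ such that for $\eta\le c\alpha$, Gaussian mean testing with error probability $\beta$ and an $\eta$ fraction of adaptively corrupted records can be done with $O\big(\frac{\sqrt{dL}+L}{\alpha^2}+\frac{d\eta^2}{\alpha^4}\big)$ samples.
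\end{theorem}

Canonne, Hopkins, Li, Liu and Narayanan \cite{CHLLN23} showed that the complexity of this problem is $\tilde\Theta\big(\frac{\sqrt d}{\alpha^2}+\frac{d\eta^2}{\alpha^4}\big)$ for constant $\beta$. Theorem \ref{thm:robust} removes the logarithms from the upper bound and from the condition on $\eta$, although its test is not always efficient.

\subsection{Related Work}

The closest works are \cite{CKMUZ20,Nar22}. The efficient robust tester of \cite{CHLLN23} is not private, and the general conversion from robustness to privacy \cite{HKMN23} does not preserve running time. Chaudhuri, Loh, Pandey and Sarkar \cite{CLPS24} study private degenerate U-statistics. Private nonparametric testing is studied by Cai, Chakraborty and Vuursteen \cite{CCV24} and by Kim \cite{Kim26}. Hung \cite{Hun26} recently extended the rate of \cite{Nar22} to subgaussian vectors and to regression. The polynomial-time test there still has the $d^{1/4}/(\alpha\eps)$ term. Both \cite{Nar22} and \cite{Hun26} also allow an unknown covariance, which we do not treat.

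Several of our tools have precedents. The decomposition of a sample around its empirical mean is used for the lower bound of \cite{Nar22}. We use it for upper bounds, and the first step of Theorem \ref{thm:hard} adapts that argument directly. Semidefinite programs of bounded sensitivity were used for private mean estimation by Hopkins, Kamath and Majid \cite{HKM22}, and our program in Appendix \ref{sec:fast} resembles those of robust mean estimation \cite{CDG19}. A maximum of bounded sums over directions appears in the sparse test of \cite{Hun26}. Marton's transport inequality \cite{Mar86} is applied to private testing in \cite{Kim26,Hun26}, and Theorem \ref{thm:lower} takes the same route.

Diakonikolas, Kane and Stewart \cite{DKS17} discovered a $\sqrt{\log}$ barrier for robust mean estimation in the statistical query model. Barriers of this kind transfer to private algorithms \cite{GH22}. The third term in Theorem \ref{thm:hard} is essentially a combination of these two ideas, while the second term needs a new construction. The single-index problem from which we reduce was studied by Damian, Pillaud-Vivien, Lee and Bruna \cite{DPLB24}.

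\subsection{Roadmap}

Section \ref{sec:overview} explains the ideas, and the appendices contain the proofs. Appendices \ref{sec:prelim} and \ref{sec:conc} set up a framework shared by our upper bounds. Theorems \ref{thm:upper}, \ref{thm:lower}, \ref{thm:fast} and \ref{thm:hard} are proved in Appendices \ref{sec:upper}, \ref{sec:lower}, \ref{sec:fast} and \ref{sec:hard}, respectively. Appendix \ref{sec:gen} proves Theorems \ref{thm:prod} and \ref{thm:robust}.

\section{Technical Overview}\label{sec:overview}

We take $\mu^*=0$ and $\Sigma=I$. By appending coordinates of pure noise, we may assume that $\rho=\sqrt{d/N}$ is at least $\alpha$.

\paragraph{Non-Private Hypothesis Testing:}
The empirical mean has length about $\rho$ under the null, and about $\sqrt{\rho^2+\alpha^2}$ when $\|\mu\|=\alpha$. The centered data has the same law in both cases. So, up to a rotation, an alternative dataset is a null dataset in which every point has moved by $s\approx\alpha^2/\rho$ in the direction $\omega$ of the empirical mean. Suppose a rotation-invariant statistic has sensitivity $O(1)$ and gains $\Omega(Ns)$ under this shift. Its fluctuations are $O(\sqrt N)$, so it yields a private test as soon as
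\[Ns\approx\alpha^2N^{3/2}/\sqrt d\gg\sqrt N+1/\eps.\]
This is the optimal condition. We construct such statistics as values of optimization problems, whose sensitivity is bounded on every input. We never need to know their means, because we compare with a simulated dataset.

\paragraph{Theorem \ref{thm:upper}:}
If $N\ge d$, we maximize $\sum_i\clip_B\ip v{X_i}$ over the unit ball, where $\clip_B$ truncates to $[-B,B]$ and $B$ is a large constant. The maximizer is well aligned with $\omega$, so the same $v$ certifies the gain after the shift.

If $N\ll d$, this statistic is useless. The points are nearly orthogonal, and one direction saturates every term. We remove the excess length of the points by subtracting $d-O(\sqrt{Nd})$ from the diagonal of their Gram matrix. On Gaussian data, the rescaled remainder $M$ is the Gram matrix of short vectors $Y_i$, and we would like to use
\[\max_v\ \sum_i\min\{2,(1+\ip v{Y_i})^2\}-\|v\|^2.\]
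On other inputs $M$ may be indefinite, so that no such vectors exist. We give a semidefinite relaxation that is defined for every symmetric $M$. It can discard any record at a cost of at most $2$, which bounds its sensitivity.

\paragraph{Theorem \ref{thm:fast}:}
The case $N<d$ is already efficient. For $N\ge d$, the obstacle is that clipping from below is not concave. We replace $\clip_B(t)$ by $\min\{B,t+t^2/(4B)\}$, in which the quadratic term supplies the lower bound $-B$. Relaxing $vv^\top$ to a matrix $V$ then makes the problem concave. The empirical second moment is $I\pm O(\rho)$, so the quadratic term is nearly the same in all directions and does not pull the maximizer away from $\omega$. The remaining truncation is harmless once it costs a small multiple of $\rho$ per record. This requires $B\approx\sqrt{\log(1/\rho)}$, and is the only source of $\Lambda$.

\paragraph{Theorem \ref{thm:hard}:}
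A mean tester can be turned into a rotation-invariant test of $\|\mu\|\approx\rho$ against $\|\mu\|\approx\rho+s$. We place these two means along directions $v_0,v_1$ that form a small angle. We then perturb the $j$th Gaussian without changing its low moments along $v_j^\perp$, conditional on the coordinate along $v_j$. By our assumption, an efficient algorithm cannot notice either perturbation. Because $v_0^\perp$ and $v_1^\perp$ span the plane, the two perturbations together can cancel most of the difference between the Gaussians. The total variation distance falls from $s$ to $O(s/\sqrt{\log(1/\alpha)})$, and privacy then forces a larger sample.

\subsection{Generalizations}

For Theorem \ref{thm:prod}, we convert each bit into a nearly Gaussian number. The conversion is accurate unless some coordinate of $\mu$ is large, and a separate test detects that case. Theorem \ref{thm:robust} holds because our statistics have bounded sensitivity on all inputs.

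\appendix

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{itemize}
\item We identify a dataset with the matrix $\bX$ whose rows are the records. Their average is $\bar X$, and $\one\in\BR^N$ is the all-ones vector.
\item We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ for the operator norm, $\circ$ for the entrywise product, and $\diag Z$ for the vector of diagonal entries of $Z$.
\item $\clip_B(t)$ is the point of $[-B,B]$ closest to $t$.
\item The \emph{sensitivity} of a statistic is the supremum of its change between neighbors.
\item $C$ and $c$ are positive constants that may vary from line to line. They are universal unless we say otherwise. The notation $\tilde O(F)$ hides powers of $\log F$.
\item Polynomial time means polynomial in $N$, $d$ and the bit length of the input. As usual, we assume access to Gaussian and Laplace random variables.
\end{itemize}
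All of our bounds are governed by the quantity
\begin{equation}\label{eq:Gamma}
\Gamma=\min\left\{\frac{\alpha^2N^{3/2}}{\sqrt d},\ \alpha N\right\}.
\end{equation}
Solving for $N$ shows that $\Gamma\ge c(\sqrt{NL}+L/\eps)$ implies $N=\Omega(N^*)$. Conversely, for $K\ge1$,
\begin{equation}\label{eq:solve}
N\ge KN^*\quad\Longrightarrow\quad\Gamma\ge\sqrt{KNL}\ \text{ and }\ \Gamma\ge KL/\eps.
\end{equation}

\subsection{Preliminary Propositions}

\begin{proposition}[\cite{BLM13,Mar86}]\label{prop:conc}
\leavevmode
\begin{enumerate}
\item If $F$ is a $K$-Lipschitz function of a standard Gaussian vector, then $\Var F\le K^2$ and $\BP(|F-\BE F|\ge t)\le2e^{-t^2/(2K^2)}$.
\item If $F$ has sensitivity $K$ and the $N$ records are independent with joint law $P$, then $\BP(|F-\BE F|\ge t)\le2e^{-2t^2/(NK^2)}$. Moreover, $\BE_QF-\BE_PF\le K\sqrt{N\KL(Q\|P)/2}$ for every law $Q$.
\end{enumerate}
\end{proposition}

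\begin{proposition}[\cite{DS01}]\label{prop:sing}
For $p\ge q$, with probability at least $1-2e^{-q/2}$, all $q$ singular values of a $p\times q$ standard Gaussian matrix are within $2\sqrt q$ of $\sqrt p$.
\end{proposition}

\begin{proposition}\label{prop:tv}
The probabilities that an $\eps$-DP algorithm outputs $1$ on $N$ independent samples from $P$, and on $N$ independent samples from $Q$, differ by at most $\eps N\,\TV(P,Q)$.
\end{proposition}

\begin{proof}
Changing one record changes the probability by at most $1-e^{-\eps}\le\eps$. Under an optimal coupling of each record, the expected number of changes is $N\,\TV(P,Q)$.
\end{proof}

\subsection{Reductions}\label{sec:red}

After an affine change of coordinates, $\mu^*=0$ and $\Sigma=I$. The rest of this subsection concerns the upper bounds, and its conventions apply in Appendices \ref{sec:conc}, \ref{sec:upper} and \ref{sec:fast}.

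We assume that $\Gamma\ge C_0\sqrt N$ for a sufficiently large constant $C_0$. We append independent $\cN(0,1)$ coordinates to each record to reach dimension $D=\max\{d,\lceil\alpha^2N\rceil\}$. This preserves $\|\mu\|$. It also preserves privacy, since neighbors remain neighbors once the new coordinates are fixed. With $\rho=\sqrt{D/N}$, we have
\begin{equation}\label{eq:standing}
\alpha\le\rho,\qquad\Gamma/2\le\alpha^2N/\rho\le\Gamma\le N,\qquad N,D\ge C_0^2.
\end{equation}

\paragraph{The coupling:}
Let $\mu_0,\mu_1\in\BR^D$ satisfy
\begin{equation}\label{eq:pair}
\|\mu_0\|\le\alpha,\qquad\|\mu_1\|\ge\|\mu_0\|+\alpha/4.
\end{equation}
There is no upper bound on $\|\mu_1\|$. Draw the rows of $\bX$ from $\cN(\mu_0,I)$, and write $\bar X=r\omega$ with $r\ge0$ and $\|\omega\|=1$. Then $\bX\omega=r\one+\xi$ for a vector $\xi\perp\one$. Let $r'$ be the length of the average of $N$ fresh samples from $\cN(\mu_1,I)$, and set
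\[s=r'-r,\qquad\bX'=\bX+s\one\omega^\top.\]
The centered matrix $\bX-\one\bar X^\top$ is independent of $\bar X$. Its law is rotation invariant and does not depend on $\mu_0$. So the conditional law of the Gram matrix, given the empirical mean, depends only on the length of that mean. It follows that $\bX'\bX'^\top$ is distributed as the Gram matrix of $N$ samples from $\cN(\mu_1,I)$. It also follows that $\xi$ is distributed as the projection of a standard Gaussian vector onto $\one^\perp$.

\begin{definition}\label{def:adm}
Let $B\ge1$ and $c_1=10^{-7}$. A statistic $T:\BR^{N\times D}\to\BR$ is \emph{$B$-admissible} if:
\begin{enumerate}
\item $T(\bX)$ depends only on $\bX\bX^\top$, and $T$ has sensitivity at most $2B$.
\item For samples from any $\cN(\mu,I)$, we have $\BP(|T-\BE T|\ge t)\le2e^{-t^2/(4N)}$ for all $t\ge0$.
\item For every pair satisfying \eqref{eq:pair}, the coupling has $T(\bX')\ge T(\bX)+c_1\Gamma$ with probability at least $0.9$.
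\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:tester}
Suppose $T$ is $B$-admissible and $\Gamma\ge C(\sqrt{NL}+BL/\eps)$ for a sufficiently large $C$. Then there is a tolerant $(\alpha,\eps,\beta)$-tester with $N$ samples. It needs only two evaluations of $T$ to additive error $1$.
\end{proposition}

\begin{proof}
Let $\hat T$ be the computed value, which has sensitivity at most $2B+2\le4B$. Simulate a dataset $\bX^{\mathrm{ref}}$ of $N$ Gaussian records whose mean vector has norm $3\alpha/4$. On input $\bX$, output $1$ exactly when
\[\hat T(\bX)+\Lap(4B/\eps)>\hat T(\bX^{\mathrm{ref}}).\]
This is $\eps$-DP by the Laplace mechanism \cite{DMNS06}.

Let $E(\mu)$ be the expectation of $T$ under $\cN(\mu,I)$. In the coupling, each of $T(\bX)$ and $T(\bX')$ is within $4\sqrt N$ of its expectation, except with probability $2e^{-4}<0.04$. Some outcome satisfies both bounds as well as Property 3. Hence
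\[E(\mu_1)-E(\mu_0)\ge c_1\Gamma-8\sqrt N\ge c_1\Gamma/2\]
whenever \eqref{eq:pair} holds. Apply this with the reference mean as $\mu_1$ if $\|\mu\|\le\alpha/2$, and as $\mu_0$ if $\|\mu\|\ge\alpha$. The two evaluation errors total less than $c_1\Gamma/8$. So the test errs only if the Laplace noise, or the deviation of one of the two statistics from its expectation, has magnitude at least $c_1\Gamma/8$. This has probability at most $4e^{-c\Gamma^2/N}+e^{-c\eps\Gamma/B}\le\beta$.
\end{proof}

\section{Concentration Bounds}\label{sec:conc}

Both lemmas in this section concern the coupling of Appendix \ref{sec:red}.

\begin{lemma}\label{lem:good}
With probability at least $0.95$, all of the following hold.
\begin{enumerate}
\item $\rho/2\le r\le2\rho$ and $s\ge\Gamma/(80N)$.
\item $(1-\rho)N\le\|\xi\|^2\le2N$.
\item If $N\ge D$, then $\|\bX\|_2^2\le(1+15\rho)N$.
\item If $N<D$, then $\|\bX\bX^\top-DI\|_2\le15\rho N$ and $\bX'\bX'^\top\succeq(D-15\rho N)I$.
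\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(t)=\sqrt{\rho^2+t^2}$, so that $\BE r^2=h(\|\mu_0\|)^2$. By Proposition \ref{prop:conc},
\[\BE\big(r-\sqrt{\BE r^2}\big)^2\le2\Var r\le2/N.\]
Thus $|r-h(\|\mu_0\|)|\le15/\sqrt N$ with probability at least $0.99$. The same holds for $r'$ and $\mu_1$. Since $1/\sqrt N=\rho/\sqrt D$ and $\rho\le h(\|\mu_0\|)\le\sqrt2\rho$, the bounds on $r$ follow. The function $h$ is convex and increasing on $[0,\infty)$, so by \eqref{eq:standing},
\[s\ge h(\alpha/4)-h(0)-\frac{30}{\sqrt N}\ge\frac{\alpha^2}{33\rho}-\frac{30}{\sqrt N}\ge\frac{\Gamma}{80N}.\]

Part 2 follows from Chebyshev's inequality, as $\|\xi\|^2\sim\chi^2_{N-1}$ and $\rho N=\sqrt{ND}$.

The matrix $\bX$ is a standard Gaussian matrix plus a matrix of norm at most $\alpha\sqrt N\le\min\{\sqrt N,\sqrt D\}$. If $N\ge D$, Proposition \ref{prop:sing} gives $\|\bX\|_2\le\sqrt N+3\sqrt D$, which implies Part 3. If $N<D$, it places all singular values within $3\sqrt N$ of $\sqrt D$, which implies the first claim of Part 4. For the second claim, project a sample from $\cN(\mu_1,I)$ onto $\mu_1^\perp$. This only decreases its Gram matrix in the semidefinite order, and it leaves an $N\times(D-1)$ standard Gaussian matrix. By Proposition \ref{prop:sing}, the least eigenvalue is at least $D-1-4\sqrt{ND}\ge D-15\rho N$.

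Since $N$ and $D$ are large, Parts 2--4 fail with total probability at most $0.03$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $N\ge D$, $B\ge1$ and $h(t)=t-\clip_B(t)$. Then
\[\BE\sup_{\|v\|\le1}\Big|\sum_ih(\ip v{X_i})\Big|\le C\rho N/B.\]
\end{lemma}

\begin{proof}
The function $h$ is $1$-Lipschitz and vanishes on $[-B,B]$. Therefore
\begin{equation}\label{eq:h}
|h(t)-h(t')|\le|t-t'|\,(|t|+|t'|)/B.
\end{equation}
It is also odd, so $\BE h(\ip v{X_i-\mu_0})=0$. Hence \eqref{eq:h} gives $|\BE h(\ip v{X_i})|\le3\alpha/B\le3\rho/B$.

It remains to bound the centered sum $G(v)$, which is continuous and has $G(0)=0$. By \eqref{eq:h}, the difference $h(\ip v{X_i})-h(\ip{v'}{X_i})$ is dominated by a product of two subgaussian variables, and has subexponential norm at most $C\|v-v'\|/B$. Consider at most $e^K$ pairs $(v,v')$ with $\|v-v'\|\le\delta$, where $K\ge1$. Bernstein's inequality \cite[Section 2.8]{Ver18} and a union bound give
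\[\BE\max|G(v)-G(v')|\le C\delta(\sqrt{NK}+K)/B.\]
For $j\ge0$, take a $2^{-j}$-net of the unit ball of size at most $(3\cdot2^j)^D$, starting with $\{0\}$. Link each point of a net to a nearest point of the previous net. Summing over the levels,
\[\BE\sup_v|G(v)|\le\frac CB\sum_{j\ge1}2^{-j}\big(\sqrt{NDj}+Dj\big)\le\frac{C\sqrt{ND}}B.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

By Proposition \ref{prop:tester} and \eqref{eq:solve}, it is enough to construct an $O(1)$-admissible statistic. We treat $N<D$ and $N\ge D$ separately.

\subsection{Fewer samples than dimensions}

For any symmetric $M\in\BR^{N\times N}$, let $\Psi(M)$ be the value of the following program in $t\in\BR$, $z\in\BR^N$ and symmetric $Z\in\BR^{N\times N}$:
\begin{equation}\label{eq:sdp}
\begin{aligned}
\text{maximize}\quad&\sum_i\min\{2,Z_{ii}\}-t\\
\text{subject to}\quad&\begin{pmatrix}1&z^\top\\z&Z\end{pmatrix}\succeq0,\qquad
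\begin{pmatrix}t&(\diag Z-z)^\top\\\diag Z-z&M\circ Z+I/N\end{pmatrix}\succeq0.
\end{aligned}
\end{equation}
The term $I/N$ serves only to make the program strictly feasible.

\begin{lemma}\label{lem:sens}
If $M$ and $M'$ differ only in row $i$ and column $i$, then $|\Psi(M)-\Psi(M')|\le2$. Moreover, $\Psi(M)$ can be computed to additive error $1$ in polynomial time.
\end{lemma}

\begin{proof}
Take a feasible point for $M$, and set $z_i$ and the $i$th row and column of $Z$ to zero. In each constraint matrix, this erases the row and column belonging to $i$, apart from a diagonal entry $1/N$ in the second matrix. Both matrices remain positive semidefinite, and neither now involves the $i$th row or column of $M$. So the new point is feasible for $M'$. The objective has dropped by at most $2$, and the first claim follows by symmetry.

The origin is feasible, so we may restrict to $0\le t\le2N$. Let $R=1+\max_{i,j}|M_{ij}|$. The $2\times2$ minors give $z_i^2\le Z_{ii}$ and $(Z_{ii}-z_i)^2\le t(M_{ii}Z_{ii}+1)$. These imply $Z_{ii}\le8NR$, so the region is bounded. It contains a ball of radius $(NR)^{-O(1)}$ around the point $t=1$, $z=0$, $Z=I/(4NR)$. The objective is concave and Lipschitz, so the ellipsoid method \cite{GLS88} applies.
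\end{proof}

To analyze $\Psi$ on Gaussian data, we pass to a dual form. For $u\in[0,1]^N$ and $w\in\BR^N$, define
\begin{align*}
q(u,w;M)&=2u^\top w-\sum_iu_iw_i^2+(u\circ w)^\top M(u\circ w)+2\sum_i(1-u_i),\\
H(M)&=\inf_u\sup_wq(u,w;M).
\end{align*}

\begin{lemma}\label{lem:dual}
If $M\succeq0$, then $H(M)\le\Psi(M)\le H(M)+1$.
\end{lemma}

\begin{proof}
Fix a feasible $(t,z,Z)$ and $u\in[0,1]^N$. Testing the second constraint on the vector $(1,-u)$ gives
\[-t\le-2u^\top(\diag Z-z)+u^\top(M\circ Z)u+1.\]
Also, $\min\{2,Z_{ii}\}\le u_iZ_{ii}+2(1-u_i)$. By the first constraint, there is a random vector $W$ with $\BE W=z$ and $\BE WW^\top=Z$. Adding the inequalities shows that the objective is at most $\BE\,q(u,W;M)+1$. This proves the upper bound.

For the lower bound, write $M_{ij}=\ip{Y_i}{Y_j}$. Given a square-integrable random vector $U$, put
\[W_i=1+\ip U{Y_i},\qquad z=\BE W,\qquad Z=\BE WW^\top,\qquad t=\BE\|U\|^2.\]
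We have $\BE\ip U{W_iY_i}=Z_{ii}-z_i$ and $\BE\ip{W_iY_i}{W_jY_j}=M_{ij}Z_{ij}$. So the second constraint matrix, without the term $I/N$, is the Gram matrix of $U,W_1Y_1,\dots,W_NY_N$ in $L^2$. The point is therefore feasible, and
\[\Psi(M)\ge\sup_U\min_{u\in[0,1]^N}\Big[\sum_iu_i\,\BE W_i^2+2\sum_i(1-u_i)-\BE\|U\|^2\Big].\]
The bracket is affine in $u$, which ranges over a compact convex set. It is also affine in $(\BE U,\BE UU^\top)$, which ranges over a convex set. By the minimax theorem we may exchange the supremum and the minimum. Given $u$ and $w$, let $y=u\circ w$ and choose the constant vector $U=\sum_iy_iY_i$. Then $W=\one+My$ and $\|U\|^2=y^\top My$. Since $u_iW_i^2\ge2y_iW_i-u_iw_i^2$, the bracket is at least $q(u,w;M)$.
\end{proof}

Now let $\tau=1/500$, and define
\[M(\bX)=\frac{\tau}{30\rho N}\Big(\bX\bX^\top-(D-15\rho N)I\Big),\qquad T_0(\bX)=\Psi(M(\bX)).\]

\begin{proposition}\label{prop:T0}
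If $N<D$, then $T_0$ is $1$-admissible.
\end{proposition}

\begin{proof}
Properties 1 and 2 follow from Lemma \ref{lem:sens} and Proposition \ref{prop:conc}. For Property 3, assume the event of Lemma \ref{lem:good}, and write $M=M(\bX)$ and $M'=M(\bX')$. Then $0\preceq M\preceq\tau I$ and $M'\succeq0$. We claim that for every $u\in[0,1]^N$,
\begin{equation}\label{eq:gap}
\sup_wq(u,w;M')\ge H(M)+\tau N\min\{1,s/60\}.
\end{equation}
Given this, Lemma \ref{lem:dual} and the bound $s\ge\Gamma/(80N)$ yield $T_0(\bX')-T_0(\bX)\ge\tau\Gamma/4800-1\ge c_1\Gamma$.

To prove \eqref{eq:gap}, let $k=\sum_i(1-u_i)$. First suppose $k\ge3\tau N$. Taking all weights equal to $1$ in the definition of $H$ gives
\[H(M)\le\one^\top(I-M)^{-1}\one\le N+2\tau N.\]
On the other hand, $M'\succeq0$ gives $q(u,\one;M')\ge N+k\ge N+3\tau N$, as required.

Now suppose $k<3\tau N$. The function $q(u,\cdot\,;M)$ is concave because $M\preceq\tau I$. It is maximized at the solution $w$ of $w=\one+M(u\circ w)$, which exists and satisfies $\|w-\one\|\le2\tau\sqrt N$. So $y=u\circ w$ has
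\[\|y-\one\|\le\|u-\one\|+\|w-\one\|\le(\sqrt{3\tau}+2\tau)\sqrt N\le0.1\sqrt N.\]
Consequently $\one^\top y\ge0.9N$ and $|\xi^\top y|=|\xi^\top(y-\one)|\le0.15N$. As $r\ge\rho/2$ and $\rho\ge1$, we get
\[y^\top\bX\omega=r\,\one^\top y+\xi^\top y\ge0.3\rho N.\]
Expanding $\bX'=\bX+s\one\omega^\top$, we conclude that
\[q(u,w;M')-q(u,w;M)=\frac{\tau}{30\rho N}\Big(2s(\one^\top y)(y^\top\bX\omega)+s^2(\one^\top y)^2\Big)\ge\frac{\tau sN}{60}.\]
Since $q(u,w;M)\ge H(M)$, this proves \eqref{eq:gap}.
\end{proof}

\subsection{More samples than dimensions}

Here and in Appendix \ref{sec:fast}, the statistic has the form
\begin{equation}\label{eq:family}
T(\bX)=\max_{f\in\mathcal F}\sum_if(X_i),
\end{equation}
where $\mathcal F$ is an orthogonally invariant family of $\sqrt2$-Lipschitz functions from $\BR^D$ to $[-B,B]$. Any such statistic has Property 1 of Definition \ref{def:adm}. It is $\sqrt{2N}$-Lipschitz in the Frobenius norm, so it has Property 2 by Proposition \ref{prop:conc}. The next lemma will supply Property 3.

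\begin{lemma}\label{lem:shift}
Let $N\ge D$ and $B\ge40$, and assume the event of Lemma \ref{lem:good}. Let $f:\BR^D\to[-B,B]$ be $\sqrt2$-Lipschitz, and let $V\succeq0$ have trace at most $1$. Suppose that
\begin{equation}\label{eq:light}
f(x+s\omega)\ge f(x)+\min\{s,B\}/4\qquad\text{whenever }x^\top Vx\le B^2/4.
\end{equation}
Then $\sum_if(X_i')\ge\sum_if(X_i)+\Gamma/640$.
\end{lemma}

\begin{proof}
We have $\sum_iX_i^\top VX_i\le\|\bX\|_2^2\le16N$. So at most $64N/B^2\le N/25$ records have $X_i^\top VX_i>B^2/4$. Each of them loses at most $2\min\{s,B\}$ under the shift. The net gain is at least
\[\Big(\frac{24}{25}\cdot\frac14-\frac2{25}\Big)N\min\{s,B\}\ge\frac N8\cdot\frac{\Gamma}{80N}.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:T1}
If $N\ge D$ and $B$ is a sufficiently large constant, then
\[T_1(\bX)=\max_{\|v\|\le1}\sum_i\clip_B\ip v{X_i}\]
is $B$-admissible.
\end{proposition}

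\begin{proof}
This statistic has the form \eqref{eq:family}. By Lemma \ref{lem:chain} and Markov's inequality, with probability at least $0.99$ the objective is within $\rho N/8$ of $Nr\ip v\omega$ for all $v$. Assume this and the event of Lemma \ref{lem:good}. Comparing a maximizer $v$ with $\omega$ gives $Nr\ip v\omega\ge Nr-\rho N/4$, so $\ip v\omega\ge1/2$. Then $f(x)=\clip_B\ip vx$ satisfies \eqref{eq:light} with $V=vv^\top$. Lemma \ref{lem:shift} gives $T_1(\bX')\ge T_1(\bX)+\Gamma/640$.
\end{proof}

Propositions \ref{prop:T0} and \ref{prop:T1} complete the proof of Theorem \ref{thm:upper}.

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $P$ be the law of $N$ samples from $\cN(0,I_d)$. Let $Q$ be the law of $N$ samples from $\cN(\mu,I_d)$, where $\mu$ is first drawn uniformly from $\{\pm\alpha/\sqrt d\}^d$. With $\mu'$ an independent copy of $\mu$, the usual second moment calculation gives
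\begin{equation}\label{eq:KL}
\KL(Q\|P)\le\log\BE_P\Big(\frac{dQ}{dP}\Big)^2=\log\BE e^{N\ip\mu{\mu'}}=d\log\cosh\frac{N\alpha^2}d\le\frac{\Gamma^2}N.
\end{equation}
The last step uses $\log\cosh x\le\min\{x^2,x\}$ for $x\ge0$.

Let $p(\bX)$ be the probability that a given $(\alpha,\eps,\beta)$-tester outputs $1$ on $\bX$. Then $\BE_Pp\le\beta$ and $\BE_Qp\ge1-\beta$. By data processing,
\[\KL(Q\|P)\ge(1-2\beta)\log\frac{1-\beta}\beta\ge\frac L6,\]
so $\Gamma\ge\sqrt{NL/6}$.

By privacy, $F=\log(p+\beta)$ has sensitivity at most $\eps$. Jensen's inequality gives $\BE_PF\le\log(2\beta)$. Concavity also gives $F\ge(1-p)\log\beta+p\log(1+\beta)$ pointwise. Therefore
\[\BE_QF-\BE_PF\ge(1-\beta)\log(1+1/\beta)-\log2\ge\tfrac16\log(1+1/\beta)\ge L/6,\]
where we used $1-\beta\ge2/3$ and $\log2\le\frac12\log(1+1/\beta)$. By Proposition \ref{prop:conc} and \eqref{eq:KL}, the left side is at most $\eps\Gamma$. Thus $\Gamma\ge c(\sqrt{NL}+L/\eps)$, which implies $N=\Omega(N^*)$.\qed

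\section{Proof of Theorem \ref{thm:fast}}\label{sec:fast}

The statistic $T_0$ is efficiently computable, so we only need a substitute for $T_1$. Let $N\ge D$, so that $\rho\le1$. Set
\[B=B_0\sqrt{\log(eN/D)}\]
for a sufficiently large constant $B_0\ge40$. Let $\mathcal K=\{(v,V):V\succeq vv^\top,\ \tr V\le1\}$, and define
\[p_{v,V}(x)=\ip vx+\frac{x^\top Vx}{4B},\qquad T_2(\bX)=\max_{(v,V)\in\mathcal K}\sum_i\min\{B,p_{v,V}(X_i)\}.\]
The objective is concave in $(v,V)$. The set $\mathcal K$ is convex and bounded, and it contains a ball of radius $\Omega(1/D)$ around $(0,I/(2D))$. So the ellipsoid method computes $T_2$ to additive error $1$ in polynomial time.

\begin{lemma}\label{lem:T2form}
The statistic $T_2$ has the form \eqref{eq:family}.
\end{lemma}

\begin{proof}
Orthogonal invariance is clear. Let $\pi(x)$ be the length of the vector $\big(2B+\ip vx,\ (V-vv^\top)^{1/2}x\big)$. The function $\pi$ is $1$-Lipschitz because $V\preceq I$, and
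\[\min\{B,p_{v,V}(x)\}=\frac{\min\{\pi(x)^2,8B^2\}}{4B}-B.\]
The right side lies in $[-B,B]$ and is a $\sqrt2$-Lipschitz function of $\pi(x)$.
\end{proof}

\begin{lemma}\label{lem:align}
With probability at least $0.9$, the event of Lemma \ref{lem:good} holds and every maximizer $(v,V)$ for $T_2(\bX)$ has $\ip v\omega\ge1/2$.
\end{lemma}

\begin{proof}
Each $\xi_i$ is a centered Gaussian of variance at most $1$. By Cauchy--Schwarz,
\[\BE\big[\xi_i^2\,;\ |\xi_i|\ge B/4\big]\le3e^{-B^2/64}\le3\rho\,e^{-B_0^2/64}.\]
So with probability at least $0.99$, the sum of $\xi_i^2$ over those $i$ with $|\xi_i|\ge B/4$ is at most $\rho N/8$. Assume this and the event of Lemma \ref{lem:good}.

Consider the feasible point $(\omega,\omega\omega^\top)$, and put $x_i=\ip\omega{X_i}=r+\xi_i$. Note that $r\le2$. If $|\xi_i|<B/4$, then $|x_i|\le B/2$ and the $i$th term is not truncated. Otherwise $|x_i|\le2|\xi_i|$, and truncation costs at most $|x_i|+x_i^2/(4B)\le\xi_i^2$. We have $\sum_ix_i=Nr$ and $\sum_ix_i^2\ge\|\xi\|^2\ge(1-\rho)N$. Hence
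\[T_2(\bX)\ge Nr+\frac{(1-\rho)N}{4B}-\frac{\rho N}8.\]
At a maximizer, dropping the truncation gives
\[T_2(\bX)\le Nr\ip v\omega+\frac{\|\bX\|_2^2}{4B}\le Nr\ip v\omega+\frac{(1+15\rho)N}{4B}.\]
Together, these give $r\ip v\omega\ge r-4\rho/B-\rho/8\ge r-\rho/4\ge r/2$.
\end{proof}

\begin{proposition}\label{prop:T2}
If $N\ge D$, then $T_2$ is $B$-admissible.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:T2form}, only Property 3 remains. Assume the event of Lemma \ref{lem:align}, let $(v,V)$ be a maximizer, and write $p=p_{v,V}$. Suppose $x^\top Vx\le B^2/4$. Then $|\ip vx|\le B/2$, so $p(x)\le3B/4$. Cauchy--Schwarz gives $|x^\top V\omega|\le B/2$, so
\[p(x+s\omega)\ge p(x)+s\ip v\omega+\frac{s\,x^\top V\omega}{2B}\ge p(x)+\frac s4.\]
Thus $f=\min\{B,p\}$ satisfies \eqref{eq:light}, and Lemma \ref{lem:shift} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Let $N=\lceil K\cdot N^*(d,\alpha,\eps/\sqrt\Lambda,\beta)\rceil$ for a large constant $K$. By \eqref{eq:solve},
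\[\Gamma\ge\sqrt{KNL}\qquad\text{and}\qquad\Gamma\ge K\sqrt\Lambda\,L/\eps.\]
If $N<D$, apply Proposition \ref{prop:tester} to $T_0$. Otherwise, use $T_2$. Since $N\le2K\sqrt\Lambda\,N^*$, we have
\[N/D\le\min\{\alpha^{-2},N/d\}\le2K\sqrt\Lambda\,e^{2\Lambda}.\]
It follows that $B\le C\sqrt{\Lambda\log K}$. For large enough $K$, the condition of Proposition \ref{prop:tester} holds.
\end{proof}

\section{Proof of Theorem \ref{thm:hard}}\label{sec:hard}

\subsection{The hardness assumption}

Call a smooth function $g:\BR^2\to[-1/2,1/2]$ \emph{$m$-hidden} if
\[\BE_{t\sim\cN(0,1)}\big[g(y,t)\,t^i\big]=0\qquad\text{for all $y\in\BR$ and all integers }0\le i\le m.\]
For a unit vector $u\in\BR^k$, let $P_{g,u}$ be the law of $(y,x)\in\BR\times\BR^k$ that has density $1+g(y,\ip ux)$ with respect to $\cN(0,I_{k+1})$. Under this law, the first $m$ moments of $x$ given $y$ are those of a standard Gaussian.

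\begin{assumption}\label{ass:hard}
For every $a\ge1$ there is an $m$ with the following property. Let $(g_k)$ be any sequence of $m$-hidden functions, and let $N\le k^a$. Then every polynomial-time algorithm, even with polynomial-length advice, has advantage $o(1)$ as $k\to\infty$ in distinguishing $N$ samples of $\cN(0,I_{k+1})$ from $N$ samples of $P_{g_k,u}$, where $u$ is uniformly random.
\end{assumption}

This is a noisy form of single-index detection, for which statistical query and low-degree lower bounds are known \cite{DPLB24}. When $g$ does not depend on $y$, it is non-Gaussian component analysis \cite{DKS17}. The assumption is unproved. In Appendix \ref{sec:lowdeg} we check that its low-degree analogue holds uniformly in $g$.

\subsection{Two hidden perturbations that nearly agree}

Let $\phi$ be the standard Gaussian density on $\BR^2$. For a unit vector $v\in\BR^2$, let $v^\perp$ be its rotation by a right angle. Constants $C_m$ depend only on $m$.

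\begin{lemma}\label{lem:plane}
Let $\gamma=1/(8m+4)$, and let $\alpha$ be sufficiently small in terms of $m$. Let $v_0,v_1\in\BR^2$ be unit vectors at an angle $\theta\in[\alpha^\gamma,1]$. Let $p_0,p_1\in\BR^2$ be at distance $\delta\le2\alpha$. Then there are $m$-hidden functions $g_0,g_1$ such that the densities
\[A_j(x)=\phi(x-p_j)\Big(1+g_j\big(\ip{x-p_j}{v_j},\ip{x-p_j}{v_j^\perp}\big)\Big)\]
satisfy $\TV(A_0,A_1)\le C_m\delta/\sqrt{\log(1/\alpha)}$.
\end{lemma}

\begin{proof}
Translate so that $p_0=0$, and let $R=\frac14\sqrt{\log(1/\alpha)}\ge1$. Fix two smooth functions $\zeta$ and $\kappa$ supported in the unit disk. We take $0\le\zeta\le1$, with $\zeta=1$ on the disk of radius $1/2$. We take $\int\kappa=1$, with all moments of degrees $1,\dots,2m$ equal to zero. A suitable polynomial multiple of $\zeta$ will do, since the moment matrix of $\zeta$ is positive definite. Put
\[\phi_R(x)=\phi(x)\zeta(x/R),\quad\kappa_R(x)=R^{-2}\kappa(x/R),\quad h=\phi_R(\cdot-p_1)-\phi_R,\quad f=h-h*\kappa_R.\]
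Since $h*\kappa_R=\phi_R*(\kappa_R(\cdot-p_1)-\kappa_R)$, we have
\begin{equation}\label{eq:L1}
\|\phi(\cdot-p_1)-\phi-f\|_{L^1}\le\delta\,\|\nabla(\phi-\phi_R)\|_{L^1}+\delta\,\|\nabla\kappa_R\|_{L^1}\le C_m\delta/R.
\end{equation}

We now split $f$ into two hidden parts. Taylor's formula and the vanishing moments of $\kappa$ give
\[f(x)=\int_{\BR^2}\int_0^1\frac{(1-t)^{2m}}{(2m)!}\big((z\cdot\nabla)^{2m+1}h\big)(x-tz)\,\kappa_R(z)\,dt\,dz.\]
Write $z=z_0v_0^\perp+z_1v_1^\perp$. On the support of $\kappa_R$, we have $|z_j|\le R/\sin\theta\le2R/\theta$. If $\partial_j$ denotes the derivative along $v_j^\perp$, then $z\cdot\nabla=z_0\partial_0+z_1\partial_1$. Every term in the expansion of its $(2m+1)$st power contains either $\partial_0^{m+1}$ or $\partial_1^{m+1}$. Grouping the terms accordingly, we get
\[f=f_0-f_1,\qquad f_j=\partial_j^{m+1}F_j,\]
where each $F_j$ is smooth and supported in the disk of radius $2R+1$. The derivatives of $h$ of order $2m+1$ are bounded by $C_m\delta$. Hence
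\[|f_j|\le C_m\delta(R/\theta)^{2m+1}\le C_m\alpha^{3/4}R^{2m+1}.\]
On that disk, $\phi(x-p_j)\ge e^{-8R^2}/(2\pi)=\alpha^{1/2}/(2\pi)$. For small $\alpha$, it follows that $|f_j|\le\phi(\cdot-p_j)/2$ everywhere.

Define $g_j$ by the identity $A_j=\phi(\cdot-p_j)+f_j$. It is smooth and bounded by $1/2$. Integration by parts gives $\int f_j(p_j+yv_j+tv_j^\perp)\,t^i\,dt=0$ for all $y$ and $0\le i\le m$, so $g_j$ is $m$-hidden. Finally, $A_1-A_0=\phi(\cdot-p_1)-\phi-f$, and \eqref{eq:L1} gives the bound.
\end{proof}

\subsection{The reduction}

The next lemma adapts the reduction to one dimension in \cite{Nar22}. We keep half of the coordinates free, so that a hidden direction can be placed among them. We use the fact that $\TV(\chi_\ell,\cN(\sqrt\ell,1))\le0.2$ for all large $\ell$ \cite[Appendices B and D]{Nar22}.

\begin{lemma}\label{lem:reduce}
Let $d$ be large, let $k=\lfloor d/2\rfloor$, and let $\cA$ be a polynomial-time $(\alpha,\eps,0.1)$-tester with $N$ samples. There are numbers $0\le\rho_0<\rho_1$ and a polynomial-time $\eps$-DP algorithm $\cB$ on $N$ records in $\BR^{k+1}$ such that:
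\begin{enumerate}
\item The output law of $\cB$ is unchanged when one orthogonal map is applied to all records.
\item If $a_j$ is the probability that $\cB$ outputs $1$ on samples from $\cN(\rho_je_1,I)$, then $a_1-a_0\ge0.38$.
\item The gap $\Delta=\rho_1-\rho_0$ satisfies $\Delta\le\alpha$, $N\Delta\le C\Gamma$ and $\Delta\ge\rho_0\,\alpha^2N/(2d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\cA$ begins by applying a uniformly random orthogonal map to its input. Let $c_0$ be a small constant.

If $\alpha^2N\ge c_0d$, take $\rho_0=0$ and $\rho_1=\alpha$. Let $\cB$ append standard Gaussian coordinates to reach dimension $d$, and then run $\cA$. All three claims hold, because $\Gamma\ge\sqrt{c_0}\,\alpha N$.

Otherwise, let $\ell=d-k$. Call a standard Gaussian vector in $\BR^N$ projected onto $\one^\perp$ a \emph{centered column}. Let $\cB$ append $\ell-1$ independent centered columns to its input, and then run $\cA$. This algorithm is $\eps$-DP and satisfies the first claim.

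For $r\in\BR$, consider an input whose first column is $r\one$ plus a centered column, and whose other $k$ columns are standard Gaussian. Let $F(r)$ be the probability that $\cB$ outputs $1$ on this input. Now suppose $\mu\in\BR^d$ is supported on a fixed block of $\ell$ coordinates. Given samples from $\cN(\mu,I)$, rotate the block so that its empirical mean points along its first axis. This shows that $\cA$ outputs $1$ with probability $\BE F(r)$, where $r$ is the length of that empirical mean.

For $\mu=0$, we have $r\sim\chi_\ell/\sqrt N$. For $\mu\sim\cN(0,2\alpha^2I_\ell/\ell)$, we have $r\sim\sigma\chi_\ell/\sqrt N$, where $\sigma^2=1+2\alpha^2N/\ell\le1+4c_0$. In the latter case, $\|\mu\|\ge\alpha$ with probability $1-o(1)$. Therefore
\[\BE F(\chi_\ell/\sqrt N)\le0.1,\qquad\BE F(\sigma\chi_\ell/\sqrt N)\ge0.89.\]
Let $\rho_0=\sqrt{\ell/N}$ and $\rho_1=\sigma\rho_0$. Then $a_j=\BE F(r)$ for $r\sim\cN(\rho_j,1/N)$. If $c_0$ is small enough, these two normal laws are within total variation distance $0.2$ and $0.21$ of the two laws above. So $a_0\le0.3$ and $a_1\ge0.68$. The third claim follows from $\alpha^2N/(2\ell)\le\sigma-1\le\alpha^2N/\ell$ and $d/2\le\ell\le d$.
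\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
A majority vote over a constant number of disjoint batches lowers the error probability to $0.1$ and preserves $\eps$-DP. Let $N$ be the resulting sample size, and let $k=\lfloor d/2\rfloor$. We may assume $N\le k^{4a}$, since otherwise the bound holds for large $d$. Take $m$ from Assumption \ref{ass:hard} for the exponent $4a$, and let $\gamma=1/(8m+4)$. We may also assume that $\alpha$ is small in terms of $m$, since otherwise Theorem \ref{thm:lower} suffices.

Apply Lemma \ref{lem:reduce}, and let $\theta=\min\{1,\Delta/\rho_0\}$, with $\theta=1$ if $\rho_0=0$. Theorem \ref{thm:lower} and the hypothesis $\eps\le\alpha^{1-\gamma}/d$ give $\alpha^2N/d\ge c\alpha^{2\gamma/3}$. Hence $\theta\ge\alpha^\gamma$. Choose unit vectors $v_0,v_1\in\BR^2$ at angle $\theta$, and put $p_j=\rho_jv_j$. Then
\[\|p_1-p_0\|\le\rho_0\theta+\Delta\le2\Delta\le2\alpha,\]
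so Lemma \ref{lem:plane} provides $g_0,g_1$ and $A_0,A_1$.

For $j\in\{0,1\}$, consider the algorithm that adds $\rho_je_1$ to every record and runs $\cB$, with the parameters given as advice. On standard Gaussian samples, it outputs $1$ with probability $a_j$. On samples from $P_{g_j,u}$, the shifted records have law $A_j\otimes\cN(0,I_{k-1})$ up to an orthogonal map. So it outputs $1$ with some probability $b_j$ that does not depend on $u$. Assumption \ref{ass:hard}, applied to even and odd $d$ separately, gives $|a_j-b_j|\le0.1$ for large $d$. By Proposition \ref{prop:tv},
\[0.18\le b_1-b_0\le\eps N\,\TV(A_0,A_1)\le\frac{C_m\,\eps\,\Gamma}{\sqrt{\log(1/\alpha)}}.\]
Substituting \eqref{eq:Gamma} and solving for $N$ gives the last two terms of the bound. The first term comes from Theorem \ref{thm:lower}.
\end{proof}

\subsection{Low-degree evidence for the assumption}\label{sec:lowdeg}

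The following is the standard calculation, as in \cite{DPLB24}.

\begin{proposition}
Let $a\ge1$, $m\ge4a$ and $N\le k^a$, and let $g$ be $m$-hidden. Let $F$ be a polynomial of degree at most $\sqrt k$ in the $N$ samples, with variance $1$ under the Gaussian law. Then the expectations of $F$ under the two laws of Assumption \ref{ass:hard} differ by $O(k^{-1/8})$.
\end{proposition}

\begin{proof}
Expand $g(y,t)=\sum_{j>m}\zeta_j(y)h_j(t)$ in orthonormal Hermite polynomials. The numbers $c_j=\BE\zeta_j(y)^2$ sum to at most $1$. Project the likelihood ratio onto the functions of degree at most $\sqrt k$ in the $x$ variables. The squared norm of this projection is the expectation of $(1+\sum_jc_j\ip u{u'}^j)^N$, truncated to degree $\sqrt k$ in $\ip u{u'}$, where $u$ and $u'$ are independent and uniform. For $p\ge2$ we have $\BE|\ip u{u'}|^p\le(p/k)^{p/2}$. So the squared norm exceeds $1$ by at most
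\[\sum_{1\le i\le\sqrt k/(m+1)}\binom Ni\,\BE|\ip u{u'}|^{i(m+1)}\le\sum_{i\ge1}\big(Nk^{-(m+1)/4}\big)^i=O(k^{-1/4}).\]
The claim follows by Cauchy--Schwarz.
\end{proof}

\section{Generalizations}\label{sec:gen}

\subsection{Upper Bounds: Product Distributions}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
We use two facts from \cite[Lemmas 2.8 and 5.1]{CKMUZ20}. First, $\TV(\cP(\mu),\cP(\mu^*))\le C\|\mu-\mu^*\|$ for $\mu^*\in[-1/2,1/2]^d$. Second, one sample from $\cP(\mu)$ can be converted into one sample from $\cP((\mu-\mu^*)/2)$. So, after changing $\alpha$ by a constant factor, we must distinguish $\mu=0$ from $\|\mu\|\ge\alpha$.

Multiplying each bit by an independent sign of mean $2^{-i}$ replaces $\mu$ by $2^{-i}\mu$. Under the alternative, one of $O(\log2d)$ values of $i$ brings the norm into $[\alpha,1]$. We try each value on its own batches, amplify by majority vote, and reject if any value leads to rejection. At a polylogarithmic cost, we may therefore take the alternative to be $\alpha\le\|\mu\|\le1$.

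We run two tests on disjoint batches of $N$ records, and reject if either one does. Let $\lambda=C(\sqrt{N\log2d}+1/\eps)$. The first test rejects if
\[\Big\|\sum_iX_i\Big\|_\infty+\Lap(2/\eps)>\lambda.\]
It is $\eps$-DP. By Hoeffding's inequality, it rejects with probability at most $0.01$ if $\mu=0$, and with probability at least $0.99$ if $N\|\mu\|_\infty\ge2\lambda$.

The second test converts bits into nearly Gaussian numbers, in the spirit of \cite{MW15}. Let $b=\sqrt{8\log N}$. Replace each bit $x$ by an independent real number whose density with respect to $\cN(0,1)$ is $1+x\clip_b(t)/b$. Then run the efficient tester of Appendix \ref{sec:fast} with distance $\alpha/b$, error probability $0.01$ and privacy parameter $\eps'=c/\lambda\le\eps$. By Proposition \ref{prop:tester}, that tester is valid once $\Gamma\ge Cb^2(\sqrt N+\lambda\sqrt{\log N})$. This holds for some $N=\tilde O(N^*)$.

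If $\mu=0$, the converted records are exactly standard Gaussian. It remains to treat $\alpha\le\|\mu\|\le1$ with $N\|\mu\|_\infty<2\lambda$. Put $\nu=\mu/b$. With respect to $\cN(0,1)$, the $j$th converted coordinate has density $1+\nu_j\clip_b(t)$, while $\cN(\nu_j,1)$ has density $e^{\nu_jt-\nu_j^2/2}\ge e^{-|t|}/2$. By Taylor's theorem, the two densities differ by at most $C\nu_j^2e^{2|t|}$, plus $|\nu_jt|$ when $|t|>b$. So the $\chi^2$-divergence of the first from the second is at most
\[C\nu_j^4+C\nu_j^2e^{-b^2/4}=C\nu_j^2(\nu_j^2+N^{-2}).\]
This also bounds the KL divergence. Summing over $j$ and applying Pinsker's inequality, a converted record is within total variation distance $C(\|\mu\|_\infty+1/N)\le C\lambda/N$ of $\cN(\nu,I)$. By Proposition \ref{prop:tv}, the second test rejects with probability at least $0.99-C\eps'\lambda$. This is at least $0.9$ if the constant in $\eps'$ is small enough.
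\end{proof}

\subsection{Upper Bounds: Robust Testing}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Run the test of Proposition \ref{prop:tester} with $T_0$ or $T_1$, without the Laplace noise. These statistics have sensitivity $O(1)$, so replacing $\eta N$ records moves them by $O(\eta N)$. The same analysis shows that the test succeeds with probability at least $1-\beta$ whenever $\Gamma\ge C(\sqrt{NL}+\eta N)$. By \eqref{eq:Gamma}, this holds if $\eta\le c\alpha$ and
\[N\ge C\left(\frac{\sqrt{dL}+L}{\alpha^2}+\frac{d\eta^2}{\alpha^4}\right).\qedhere\]
\end{proof}

\end{document}
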